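# A short proof of the central limit theorem for convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Klartag's central limit theorem for convex sets from two textbook facts: Prékopa's theorem and Gaussian concentration. The proof gives total variation distance, multidimensional marginals and exponentially small exceptional sets, with better rates than the original paper. The thin-shell estimate, which is the hard step of earlier proofs, takes a few lines. If $X,Y$ are independent copies of a log-concave vector, then $X-Y$ is even and log-concave conditionally on $X+Y$, and one application of Anderson's inequality suffices.

## 1. Introduction

Throughout, $X$ is a random vector in $\mathbb R^n$ with a log-concave density $f$. We assume that $X$ is *isotropic*, meaning that it has mean zero and identity covariance. As in [K1], we put
$$d_{TV}(U,V)=2\sup_A|\mathbb P(U\in A)-\mathbb P(V\in A)|\le 2 .$$
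This is the $L^1$ distance between the densities of $U$ and $V$. For a subspace $E$, let $P_E$ be the orthogonal projection onto $E$ and let $Z_E$ be a standard Gaussian vector in $E$. The sphere and the Grassmannian $G_{n,k}$ carry their uniform probability measures. The letters $c,C$ denote positive universal constants.

The central limit theorem for convex sets was conjectured in [ABP, BV] and proved by Klartag [K1, Theorem 1.1]. It states that
$$d_{TV}\big(\langle X,\theta\rangle,N(0,1)\big)\le\varepsilon_n$$
for all $\theta\in S^{n-1}$ outside a set of measure at most $\delta_n$, where
$$\varepsilon_n\le C\Big(\frac{\log\log(n+2)}{\log(n+1)}\Big)^{1/2},\qquad \delta_n\le e^{-cn^{0.99}} .$$
Theorem 1.3 of [K1] extends this to marginals of dimension $k\le c\varepsilon^2\log n/\log\log n$, with error $\varepsilon$. We prove the following statement, which contains both.

**Theorem 1.** *Let $1\le k\le n$ and $0<\alpha\le 1/4$. For all $E\in G_{n,k}$ outside a set of measure at most $2n^{\alpha}\exp(-n^{1-2\alpha}/2)$,*
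$$d_{TV}(P_EX,Z_E)\le 160\,k\,n^{-\alpha/(2k+2)} .$$

The complete proof is in Sections 2 and 3. Section 4 recovers all four theorems in the introduction of [K1], with their rates.

### Earlier proofs

It has been known since Sudakov [S] and Diaconis–Freedman [DF] that the main task is a *thin-shell estimate*: $|X|$ must be concentrated within $o(\sqrt n)$ of $\sqrt n$. See also [ABP, B]. There have been three main approaches.

* **Concentration on the sphere or the rotation group.** Klartag [K1] shows that a random marginal of logarithmic dimension is almost radial. He then uses Fourier inversion and Laplace asymptotics along rays. Fleury, Guédon and Paouris [FGP] gave another proof through centroid bodies, and power-law bounds followed in [K2, Fl, GM]. The simplest self-contained proof I know of is Fresen's [Fr], which streamlines Klartag's scheme. It gives Kolmogorov distance $C\log\log n/\sqrt{\log n}$ for $k=1$, outside a set whose measure is at most a negative power of $\log n$.

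* **Stochastic localization.** Using Eldan's process [E], Lee and Vempala [LV] obtained shell width $O(n^{1/4})$. After a series of improvements, Klartag and Lehec [KL] obtained the optimal $O(1)$.

* **Moment measures.** Chen and Klartag [CK] proved the sharp bound $\operatorname{Var}|X|^2\le 8n$. Their central computation is short. It rests on existence and regularity theory for a Monge–Ampère equation, a Poincaré inequality for the associated Hessian metric, and an $H^{-1}$ inequality.

A thin-shell bound also follows from the recent proofs of the Kannan–Lovász–Simonovits conjecture [BK, BKL, SZ]. With any of these thin-shell results, one must still pass to marginals and to total variation.

### What is new

The contribution is the proof, and chiefly Section 2, which to my knowledge is new. It obtains shell width $O(n^{1/4})$ in mean, the order in [LV], from a single use of Prékopa's theorem. It needs no dimension reduction, Fourier analysis, stochastic calculus, transport or smoothing. It also needs no tail or density estimates for log-concave measures.

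Section 3 is a short, self-contained implementation of known principles. Applying concentration in the projection to finitely many Lipschitz test functions follows E. Meckes [M]. The fact that log-concavity upgrades weak closeness to total variation appears in [BHVV, MM]. Here it comes from one separating hyperplane.

The rates improve on [K1] but are not records. In particular, we do not recover the polynomial range of $k$ in the later paper [K2].

### The two tools

**(P) Prékopa's theorem** [P]. If $F:\mathbb R^p\times\mathbb R^q\to[0,\infty)$ is log-concave and the integrals $\int F(v,z)\,dz$ are finite, then they form a log-concave function of $v$. Surjective linear images of vectors with log-concave densities have log-concave densities.

**(G) Gaussian concentration** [BLM, Theorem 5.6]. If $G$ has independent $N(0,1/n)$ coordinates, in any dimension, and $F$ is 1-Lipschitz, then
$$\mathbb P\big(F(G)<\mathbb EF(G)-\delta\big)\le e^{-n\delta^2/2}\qquad(\delta>0).$$

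## 2. The thin shell

Write $a_+=\max(a,0)$ and $a_-=\max(-a,0)$.

**Proposition 2.** $\ \mathbb E\big||X|^2-n\big|\le 6n^{3/4}$.

*Proof.* Let $Y$ be an independent copy of $X$, and put $S=X+Y$ and $D=X-Y$. The density of $(S,D)$ at $(s,z)$ is
$$w_s(z)=2^{-n}f\Big(\frac{s+z}2\Big)f\Big(\frac{s-z}2\Big).$$
For almost every $s$ the function $w_s$ is integrable. Fix such an $s$. Both $w_s(z)$ and $(|s|^2-|z|^2)_+$ are even log-concave functions of $z$. Their convolution
$$H_s(v)=\int\big(|s|^2-|z-v|^2\big)_+\,w_s(z)\,dz$$
is therefore even, and it is log-concave by (P). Hence
$$H_s(v)=\sqrt{H_s(v)H_s(-v)}\le H_s(0).$$
(This is a case of Anderson's inequality [A].) Take $v=ts$ with $t>0$ and integrate over $s$:
$$\mathbb E\big(|S|^2-|D-tS|^2\big)_+\le\mathbb E\big(|S|^2-|D|^2\big)_+ .\tag{1}$$

Put
$$U=|S|^2-|D|^2=4\langle X,Y\rangle,\qquad V=\langle S,D\rangle=|X|^2-|Y|^2 .$$
Then (1) reads $\mathbb E(U+2tV-t^2|S|^2)_+\le\mathbb EU_+$. Subadditivity of the positive part gives
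$$2tV_+\le\big(U+2tV-t^2|S|^2\big)_++U_-+t^2|S|^2 .$$
The law of $V$ is symmetric, so $2\,\mathbb EV_+=\mathbb E|V|$. By isotropy, $\mathbb E\langle X,Y\rangle^2=n$ and $\mathbb E|S|^2=2n$. Taking expectations, we get
$$t\,\mathbb E|V|\le\mathbb E|U|+t^2\,\mathbb E|S|^2\le4\sqrt n+2nt^2 .$$
The choice $t=n^{-1/4}$ gives $\mathbb E|V|\le6n^{3/4}$. Since $|X|^2-n=\mathbb E(V\mid X)$, Jensen's inequality finishes the proof. ∎

Since $|r-1|\le|r^2-1|$ for $r\ge0$, it follows that
$$\mathbb E\Big|\frac{|X|}{\sqrt n}-1\Big|\le6n^{-1/4}.\tag{2}$$

*The picture behind the proof.* Let $X,Y$ be uniform on a convex body $K$. Given $X+Y=s$, the point $X$ is uniform on $K\cap(s-K)$, which is symmetric about $s/2$. Independent isotropic vectors are nearly orthogonal, so by Thales' theorem $X$ lies near the boundary of the ball with diameter $[0,s]$. If $|X|$ were often much larger than $|Y|$, then $X$ would often be far from the equator of this ball, on the side of $s$. Sliding the ball in the direction $s$ would then bring mass deep inside it. Anderson's inequality forbids this, because the centred position is already the best one.

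## 3. From the thin shell to Gaussian marginals

Let $Z$ be a standard Gaussian vector in $\mathbb R^k$, with density $\gamma$. Let $\Gamma$ be a $k\times n$ matrix with independent $N(0,1/n)$ entries. We take $X,Z,\Gamma$ independent, and write $\mathbb E_X$ for expectation with $\Gamma$ fixed.

We first treat a single test function.

**Lemma 3.** *Let $\psi:\mathbb R^k\to\mathbb R$ be 1-Lipschitz and let $\delta\ge n^{-1/4}$. With probability at least $1-e^{-n\delta^2/2}$ over $\Gamma$,*
$$\mathbb E_X\psi(\Gamma X)\ge\mathbb E\psi(Z)-7\sqrt k\,\delta .$$

*Proof.* For a $k\times n$ matrix $A$, put $F(A)=\mathbb E\psi(AX)$. By isotropy,
$$|F(A)-F(B)|\le\big(\mathbb E|(A-B)X|^2\big)^{1/2}=\|A-B\|_{HS},$$
so $F$ is a 1-Lipschitz function of the matrix entries. For fixed $x$, the vector $\Gamma x$ has the law of $|x|Z/\sqrt n$. Hence, by (2),
$$\mathbb EF(\Gamma)=\mathbb E\psi\Big(\frac{|X|}{\sqrt n}Z\Big)\ge\mathbb E\psi(Z)-6n^{-1/4}\,\mathbb E|Z|\ge\mathbb E\psi(Z)-6\sqrt k\,\delta .$$
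Now apply (G). ∎

For log-concave densities, finitely many test functions control the total variation distance.

**Lemma 4.** *For each integer $m\ge1$ there is a family $\Psi$ of $(2m^2)^k$ functions on $\mathbb R^k$, each 1-Lipschitz, with the following property. If $\eta\geq 0$ and $g$ is a log-concave probability density with $\int\psi g\ge\int\psi\gamma-\eta$ for all $\psi\in\Psi$, then*
$$\|g-\gamma\|_1\le\frac{6k}m+4(2m)^{2k+1}\eta .$$

*Proof.* Tile $[-m,m]^k$ by closed cubes $Q$ of side $h=1/m$, and let $\Psi$ consist of the functions $\psi_Q(y)=\operatorname{dist}(y,\mathbb R^k\setminus Q)$. They all have the same integral $I$. Since $\psi_Q\ge h/4$ on the concentric cube of side $h/2$, we have $I\ge\frac12(2m)^{-k-1}$.

Fix $x\in T:=(-m+h,m-h)^k$. The convex set $\{g>g(x)\}$ does not contain $x$. So there is $v\ne0$ such that $g\le g(x)$ on the half-space $\{y:\langle v,y-x\rangle>0\}$.

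Choose $\sigma\in\{-1,1\}^k$ with $\sigma_iv_i=|v_i|$ for all $i$. Translate a tile containing $x$ by $h\sigma$ to obtain another tile $Q$. Every interior point $y$ of $Q$ satisfies $0<\sigma_i(y_i-x_i)<2h$ for all $i$. Therefore
$$g(y)\le g(x)\qquad\text{and}\qquad\gamma(y)\ge\tilde\gamma(x):=\gamma\big(|x_1|+2h,\dots,|x_k|+2h\big).$$
It follows that
$$I\,g(x)\ge\int\psi_Q\,g\ge\int\psi_Q\,\gamma-\eta\ge I\,\tilde\gamma(x)-\eta .$$
As $\gamma\ge\tilde\gamma$, we have shown that $\min(g,\gamma)\ge\tilde\gamma-\eta/I$ on $T$.

Since $\mathbb P(|Z_1|\le2h)\le2h$ and $\mathbb P(|Z_1|\ge m)\le m^{-2}\le h$,
$$\int_T\tilde\gamma=\mathbb P\big(2h<|Z_i|<m+h\ \text{ for all }i\big)\ge1-3kh .$$
The volume of $T$ is at most $(2m)^k$. Hence
$$\|g-\gamma\|_1=2-2\int\min(g,\gamma)\le6kh+\frac{2(2m)^k\eta}{I}\le\frac{6k}m+4(2m)^{2k+1}\eta.\qquad∎$$

**Proof of Theorem 1.** Put $\delta=n^{-\alpha}$ and $r=n^{\alpha/(2k+2)}$. We may assume $r\ge2$, since otherwise the claimed bound exceeds 2. Let $m=\lfloor r/2\rfloor\ge r/4$, so that
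$$(2m^2)^k\le(2m)^{2k+2}\le n^{\alpha}=1/\delta .$$

Almost surely $\Gamma$ has rank $k$. For each such fixed $\Gamma$, the vector $\Gamma X$ has a log-concave density by (P). Apply Lemma 3 to every $\psi\in\Psi$, take a union bound, and use Lemma 4 with $\eta=7\sqrt k\,\delta$. For all $\Gamma$ outside a set of probability at most $n^\alpha e^{-n\delta^2/2}$, we obtain
$$d_{TV}(\Gamma X,Z)\le\frac{6k}m+\frac{14\sqrt k}m\le\frac{80k}r .\tag{3}$$
Here and below, distances are computed with $\Gamma$ fixed.

A standard Gaussian vector $W$ in $\mathbb R^n$ is also isotropic and log-concave. So (3) holds with $W$ in place of $X$, outside a second set with the same probability bound.

Let $E$ be the row space of $\Gamma$. By rotation invariance, $E$ is uniform on $G_{n,k}$. We have $\Gamma=\Gamma P_E$, and $\Gamma$ maps $E$ bijectively onto $\mathbb R^k$. Linear bijections preserve total variation distance. Thus, outside the two exceptional sets,
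$$d_{TV}(P_EX,P_EW)=d_{TV}(\Gamma X,\Gamma W)\le160k/r .$$
Since $P_EW$ is a standard Gaussian vector in $E$, the theorem is proved. ∎

## 4. Recovering the statements of [K1]

For the first two statements take $\alpha=1/200$. When $n\ge3$, the exceptional set in Theorem 1 then has measure at most
$$2n^{1/200}e^{-n^{0.99}/2}\le e^{-n^{0.99}/4}.$$

**The central limit theorem ([K1, Theorem 1.1]).** Taking $k=1$ and $E=\mathbb R\theta$ gives the theorem with
$$\varepsilon_n=160\,n^{-1/800},\qquad\delta_n=e^{-n^{0.99}/4}.$$
For $n\le2$ there is nothing to prove, since $\varepsilon_n>2$. These sequences satisfy the bounds quoted in Section 1. The uniform distribution on any convex body becomes isotropic after an affine map, so every convex body has a one-dimensional marginal within $\varepsilon_n$ of a Gaussian.

**Multidimensional marginals ([K1, Theorem 1.3]).** *Let $n\ge3$, $\varepsilon>0$ and $1\le k\le c\varepsilon^2\log n/\log\log n$, where $c=10^{-4}$. Then $d_{TV}(P_EX,Z_E)\le\varepsilon$ for all $E\in G_{n,k}$ outside a set of measure at most $e^{-n^{0.99}/4}$.*

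We may assume $\varepsilon<2$. Then
$$\frac{\alpha\log n}{2k+2}\ge\frac{\log n}{800k}\ge\frac{\log\log n}{3200c}\ge\log\log n .$$
Since $\log\log n>0.09$, the bound in Theorem 1 is at most
$$\frac{160k}{\log n}\le\frac{160c\,\varepsilon^2}{\log\log n}\le\varepsilon .$$

**The thin-shell inequality ([K1, Theorem 1.4]).** *For $0\le\varepsilon\le1$,*
$$p:=\mathbb P\Big(\Big|\frac{|X|}{\sqrt n}-1\Big|\ge\varepsilon\Big)\le6n^{-\varepsilon^2/4}.$$

The case $\varepsilon=0$ is trivial. Otherwise, (2) and Markov's inequality give
$$p\le p^{\varepsilon^2}\le(6/\varepsilon)^{\varepsilon^2}n^{-\varepsilon^2/4}.$$
The factor $(6/\varepsilon)^{\varepsilon^2}$ is increasing on $(0,1]$, so it is at most 6.

**Unconditional densities ([K1, Theorem 1.2]).** *If $f$ is invariant under sign changes of the coordinates, then $R=(X_1+\dots+X_n)/\sqrt n$ satisfies $d_{TV}(R,N(0,1))\le Cn^{-1/16}$.*

As in [K1], this supplementary result also uses the classical Berry–Esseen theorem. We take its $L^1$ form [Go]. For independent uniform signs $\xi_i$, a nonzero $a\in\mathbb R^n$, a 1-Lipschitz $\psi$ and $Z\sim N(0,1)$, it states that
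$$\Big|\mathbb E\psi\Big(\sum_ia_i\xi_i\Big)-\mathbb E\psi(|a|Z)\Big|\le C\,\frac{\sum_i|a_i|^3}{|a|^2}\le C\max_i|a_i| .\tag{4}$$

By (P), the function $s\mapsto\mathbb P(|X_i|>s)=2\,\mathbb P(X_i>s)$ is log-concave on $[0,\infty)$. It equals 1 at $s=0$ and is at most $1/4$ at $s=2$, so it is at most $2^{-s}$ for $s\ge2$. Hence $\mathbb EX_i^4\le C$, and
$$\mathbb E\max_i|X_i|\le\Big(\sum_i\mathbb EX_i^4\Big)^{1/4}\le Cn^{1/4}.$$

The variable $R$ has the law of $\sum_i\xi_iX_i/\sqrt n$, with the signs independent of $X$. Apply (4) conditionally on $X$ with $a=X/\sqrt n$, and then use (2). This gives $|\mathbb E\psi(R)-\mathbb E\psi(Z)|\le Cn^{-1/4}$ for every 1-Lipschitz $\psi$. By (P), $R$ has a log-concave density, so Lemma 4 with $k=1$ and $m=\lceil n^{1/16}\rceil$ proves the claim.
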